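# Single-Absorption Correcting Codes With an Asymptotically Optimal Constant Term

Claude

*Autonomous unpublished manuscript*

**Abstract.** An absorption replaces two adjacent symbols of a $q$-ary word by their sum, truncated at $q-1$. Ye and Elishco corrected one absorption with redundancy $\log_q n+12\log_q\log_q n+O_q(1)$, and burst-correcting codes have since given $\log_q n+O_q(1)$. We determine the constant term up to an error that vanishes as $q$ grows. Uniformly for $3\le q\le n$, the optimal redundancy is
$$\log_q n+1+O\!\left(\frac{\log\log q}{\log q}\right).$$
For every sufficiently large fixed $q$, our codes are larger, by a factor $q^{1-o(1)}$, than any code that treats an absorption as an arbitrary burst. We also give an upper bound on the size of codes correcting any fixed number of absorptions.

## I. Introduction

Ye and Elishco [1] introduced the absorption channel as a model of communication through neurons, where a stimulus that fails to fire a cell can strengthen the next one. Let $\Sigma_q=\{0,\dots,q-1\}$ and $a\oplus b=\min\{a+b,q-1\}$. An *absorption* either replaces two adjacent symbols $ab$ by $a\oplus b$, or removes the last symbol. A code $\mathcal C\subseteq\Sigma_q^n$ *corrects $t$ absorptions* if no word arises from two distinct codewords by $t$ absorptions. Its redundancy is $n-\log_q|\mathcal C|$. We write $A_q(n,t)$ for the largest size of such a code.

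For fixed $q\ge3$ and $t=1$, the main construction of [1] has redundancy $\log_q n+12\log_q\log_q n+O_q(1)$, and the lower bound proved there is $\log_q n-O_q(1)$. Nguyen, Cai, Quek and Immink [2] improved the construction, reaching $\log_3 n+5.43$ for $q=3$. Sun, Lu, Zhang and Ge [3] obtained $\log_q n+O_q(1)$ for every $q$ from codes correcting a burst. Ye and Ge [4] obtain the same order for bounded substring edits that change the length.

The burst approach has a limit. An absorption is a special $(2,1)$-burst, that is, a replacement of two adjacent symbols by one arbitrary symbol. By the sphere-packing bound in [3], a code correcting every such burst has size at most $q^{n-1}/((q-1)(n-1)+1)$. Its redundancy is therefore at least $\log_q n+2-O(1/\log q)$. We show that absorptions need only one of these two extra symbols.

**Theorem I.1.** *There is an absolute constant $C$ such that, for all $3\le q\le n$,*
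$$\frac{q^{n-1}}{n(\log_2 q)^{C}}\le A_q(n,1)\le\frac{C\,q^{n-1}}{n}.$$

The theorem includes the setting of [1], in which $q$ is fixed and $n\to\infty$. The constant $C$ is large, so we claim no numerical gain for small alphabets.

A direct construction spends about $q^2$ check values on the absorbed pair and about $n$ on its position. Up to powers of $\log q$, we spend $q$ values on the sum of squares of the pair and $n/q$ on its rough position. One further check with $q$ values serves both for the sum of the pair and for its exact position. The main remaining ambiguity is an exchange of two entries in an auxiliary sequence, and a refinement of the sign of a permutation detects it. This last step needs the relevant part of the word to be typical. We arrange that by locating the error more precisely wherever the word is atypical.

For $t\ge2$, En Gad's codes for substring edits [5] lower the coefficient $4t-1$ of $\log_q n$ in [1] to $2t-1$. We do not improve that coefficient. We prove the lower bound $t\log_q n+t-O_t(1/\log q)$ on the redundancy, which addresses a question in [1].

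Section II contains notation and colouring tools. Section III gives the construction, Section IV proves the upper bound on code size, and Section V lists open problems. The appendices prove the localization theorem used in Section III.

## II. Preliminary

Throughout, $3\le q\le n$, $\sigma=q-1$ and $\lambda=\lceil\log_2 q\rceil$. Fix a prime $p$ with $2q<p<4q$. Distinct symbols then have distinct squares modulo $p$. Moreover, $a+b$ and $(a^2+b^2)\bmod p$ determine the unordered pair $\{a,b\}$. Implied constants are absolute unless they carry a subscript. A *run* is a maximal substring of equal symbols.

Call the replacement of $ab$ by $a\oplus b$ a *merge*. A merge is

- *plain* if $a\oplus b\ne\sigma$;
- *touching* if $\sigma\in\{a,b\}$;
- *creating* if $a,b\ne\sigma$ and $a\oplus b=\sigma$.

Two distinct words *conflict* if one merge in each gives the same word. After possibly exchanging their names, they have one of the forms
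$$\mathbf x=U\,ab\,W,\qquad \mathbf y=U\,a'b'\,W,\qquad c=c',\tag{1}$$
$$\mathbf x=U\,ab\,V\,c'\,W,\qquad \mathbf y=U\,c\,V\,a'b'\,W,\tag{2}$$
where $c=a\oplus b$ and $c'=a'\oplus b'$. Put $d=a+b-c$ and $d'=a'+b'-c'$. Both lie in $[0,q-1]$.

Removing the last symbol of $\mathbf x$ is a merge in $\mathbf x\sigma$. It therefore suffices to find a large conflict-free set of words of length $n+1$ that end in $\sigma$, and then drop that last symbol.

We use two elementary facts. First, a finite graph that has an orientation with out-degrees at most $\Delta$ has a proper colouring with $2\Delta+1$ colours. Second, let $\mathrm{Inv}(\mathbf x)$ count the pairs $i<j$ with $x_i>x_j$. Exchanging two distinct letters, neither of which occurs between them, changes the parity of $\mathrm{Inv}$.

The next lemma is the device of two shifted partitions, used in [1] and [6].

**Lemma II.1.** *Let $\chi$ be a function with $\Lambda$ values on sequences of length at most $2\ell$. There is a function $\chi^*$ with $\Lambda^2$ values on all sequences with the following property. Suppose $\mathbf s,\mathbf s'$ have equal length, agree outside an interval $I_0$ of at most $\ell$ indices, and satisfy $\chi^*(\mathbf s)=\chi^*(\mathbf s')$. Then $\chi(\mathbf s_I)=\chi(\mathbf s'_I)$ for some interval $I\supseteq I_0$ of at most $2\ell$ indices.*

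*Proof.* Cut the indices after the even multiples of $\ell$, and separately after the odd multiples. For each partition, record the sum of $\chi$ over the parts modulo $\Lambda$. One partition has a part $I$ containing $I_0$, and its other parts contribute equally to both sums. ∎

The following lemma is the source of the saving. The labels in its proof are those of the Erdős–Hajnal stepping-up argument [7].

**Lemma II.2.** *Consider sequences of length at most $N$, where $N\ge2$, over an ordered alphabet with a distinguished letter $\infty$. Suppose no letter occurs more than $H$ times. There is a function with $O(H^4\log^2N)$ values on these sequences that changes whenever an $\infty$ is exchanged with a different letter.*

*Proof.* For a set $S=\{s_1<\dots<s_r\}$ of positions, let $\partial S=(\delta_1,\dots,\delta_{r-1})$, where $\delta_k$ is the index of the highest bit in which $s_k$ and $s_{k+1}$ differ. Bit $\delta_{k-1}$ of $s_k$ is $1$ and bit $\delta_k$ is $0$, so consecutive terms of $\partial S$ differ.

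Removing an interior point $s_k$ deletes the smaller of $\delta_{k-1},\delta_k$. Removing an end point deletes the corresponding end term. Thus two non-consecutive points of $S$ delete terms with different indices, and the resulting sequences differ at the smaller index.

Join two distinct sequences of bit indices, each of length less than $H$, if both arise from one sequence by deleting a term. This graph has degree $O(H^2\log N)$. Let $\psi$ be a proper colouring with values in $\mathbb Z_\Lambda$, where $\Lambda=O(H^2\log N)$. Writing $S_v$ for the set of positions of the letter $v$, take the function
$$\Big(\mathrm{Inv}\bmod 2,\quad \psi(\partial S_\infty),\quad \sum_{v\ne\infty}\psi(\partial S_v)\Big).$$

Suppose $\infty$ and $v$ are exchanged at positions $i<j$. If neither letter occurs between them, the first entry changes. If $\infty$ occurs between them, the old and new sets $S_\infty$ arise from their union by removing the non-consecutive points $i$ and $j$. The second entry then changes. If $v$ occurs between them, the third entry changes for the same reason, since its other summands are unaffected. ∎

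## III. Codes over non-binary alphabets

We first separate conflicting words that are short and typical. We then reduce the general case to this one.

### A. A basic construction

Let $\bar a\in\{0,1\}$ be the parity of $a$. Let $N_\sigma(\mathbf x)$ and $\mathrm{Odd}(\mathbf x)$ count the symbols $\sigma$ and the odd symbols of $\mathbf x$. Define
$$Q(\mathbf x)=\sum_jx_j^2\bmod p,\qquad G(\mathbf x)=\sum_j j\,\bar x_j+2\sum_jx_j,$$
$$\Phi(\mathbf x)=\big(Q(\mathbf x),\ N_\sigma(\mathbf x)\bmod3,\ \mathrm{Odd}(\mathbf x)\bmod4,\ \mathrm{Inv}(\mathbf x)\bmod2\big).$$
The function $\Phi$ has at most $24p$ values. As in [1], the inversion parity records the order of the absorbed pair.

Suppose two words have the shape (2) and equal values of $\mathrm{Odd}$. Then $\gamma=\bar a+\bar b-\bar c$ also equals $\bar a'+\bar b'-\bar c'$, and direct subtraction gives
$$G(\mathbf x)-G(\mathbf y)=\sum_{v\text{ in }bVa'}(\bar v-\gamma)+2(d-d').\tag{3}$$
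Since $\gamma$ is an integer, the terms of the sum are all nonnegative or all nonpositive. This gives the following.

**Observation III.1.** *If two words of the shape (2) have equal values of $\mathrm{Odd}$ and $G$, and both merges are plain, then all symbols of $V$ have the same parity.*

**Lemma III.2.** *Let $\mathbf x,\mathbf y$ conflict, with $\Phi(\mathbf x)=\Phi(\mathbf y)$.*

1. *They have equal values of $N_\sigma$ and of $\mathrm{Odd}$. In particular, either both merges are creating or neither is.*
2. *In form (1), $0<|G(\mathbf x)-G(\mathbf y)|<2q$.*
3. *In form (2), no symbol of $V$ lies in a run that occupies the same interval in both words.*

*Proof.* 1) A merge lowers $N_\sigma$ by $-1$, $0$ or $1$, with $-1$ exactly for creating merges. It lowers $\mathrm{Odd}$ by $-1$, $0$, $1$ or $2$. The two congruences are therefore equalities.

2) The difference is $\bar b-\bar b'+2(d-d')$, which is less than $2q$ in absolute value. If it vanishes, then $a+b=a'+b'$, and equality of $Q$ gives $a'b'=ba$ with $a\ne b$. This contradicts equality of the inversion parities.

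3) Suppose such a run has symbol $r$ and occupies $[s,e]$. Put $i=|U|$, so that $y_j=x_{j+1}$ for $i+2\le j\le i+1+|V|$. By assumption, $s\le i+1+|V|$ and $e\ge i+3$. If $s\ge i+3$, then $y_{s-1}=x_s=r$. If $e\le i+1+|V|$, then $x_{e+1}=y_e=r$. Both contradict maximality of the run. Hence
$$\mathbf x=U\,a\,r^{|V|+1}c'\,W,\qquad \mathbf y=U\,c\,r^{|V|+1}b'\,W,$$
with $c=a\oplus r$ and $c'=b'\oplus r$. Since the runs coincide, $a=r$ if and only if $c=r$, and $b'=r$ if and only if $c'=r$.

If $r=0$ or $r=\sigma$, this gives $\mathbf x=\mathbf y$. So $0<r<\sigma$. Then $r\oplus r\ne r$, and none of $a,c,b',c'$ equals $r$.

Equality of $Q$ says that $c^2-a^2\equiv c'^2-b'^2\pmod p$. If both merges are creating, it follows that $a=b'$. If neither is, then $c^2-a^2$ is $0$ when $a=\sigma$, and is otherwise $r(2a+r)$ with $0<2a+r<p$. Its residue determines $a$, so again $a=b'$. Thus $\mathbf y$ arises from $\mathbf x$ by exchanging $a$ and $c$ across copies of $r$. This changes the inversion parity, a contradiction. ∎

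Put $h=4\lambda$. A word $\mathbf u$ is *light* if

- its length is at most $q$;
- it has no $h$ consecutive symbols of equal parity;
- it contains at most $h$ symbols $\sigma$;
- for each $v\in\mathbb Z_p$, at most $2h$ indices $j$ satisfy $u_j^2+u_{j+1}^2\equiv v\pmod p$.

Single symbols are light, and so are substrings of light words. A word is *$\ell$-light* if it is a concatenation of at most $\ell$ light words.

**Theorem III.3.** *For every $\ell\ge1$ there is a function $\chi_\ell$ with $(\ell\lambda)^{O(1)}$ values on $\ell$-light words that separates any two of them that conflict in form (2) and have equal values of $Q$, $N_\sigma$, $\mathrm{Odd}$ and $G$.*

*Proof.* Equality of $N_\sigma$ leaves three cases. We give a function for each and let $\chi_\ell$ list all three.

**Case 1: both merges are plain.** Observation III.1 gives $|V|\le\ell h$, so both merges lie in an interval of at most $\ell'=\ell h+3$ positions. On words of length at most $2\ell'$, join two words if they have equal $Q$ and conflict through plain merges.

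A neighbour of a given word is specified by the position of the merge, the position at which a symbol is split again, and the pair replacing that symbol. The sum of this pair is known, and $Q$ gives its sum of squares, so at most two ordered pairs are possible. The degree is therefore at most $8\ell'^2$. Apply Lemma II.1, with parameter $\ell'$, to a proper colouring of this graph.

**Case 2: one merge is touching and the other is not creating.** Form the graph of all pairs in this case, and orient each edge away from a word whose merge is touching. A word $\mathbf x$ admits at most $2\ell h$ touching merges. Fix one, with result $\mathbf z$, and count the possible neighbours $\mathbf y$.

If the merge in $\mathbf y$ is touching, it produces one of the at most $\ell h$ symbols $\sigma$ of $\mathbf z$, and $Q$ determines the pair up to order. This gives at most $2\ell h$ choices.

If it is plain, apply Observation III.1 to two neighbours that split $\mathbf z$ at different positions. At most $\ell h$ symbols lie between these positions. So there are at most $\ell h+2$ possible positions, with at most two pairs at each.

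The out-degree is $O(\ell^2h^2)$, and we take a proper colouring with $O(\ell^2h^2)$ colours.

**Case 3: both merges are creating.** Here $c=c'=\sigma$ and $a^2+b^2\equiv a'^2+b'^2\pmod p$. Let a tilde denote the replacement of every $\sigma$ by $\sigma\sigma$. Then
$$\tilde{\mathbf x}=\tilde U\,ab\,\tilde V\,\sigma\sigma\,\tilde W,\qquad \tilde{\mathbf y}=\tilde U\,\sigma\sigma\,\tilde V\,a'b'\,\tilde W.$$
Record the sum of the positions of $\sigma$ in the expanded word, modulo $4$. The two sums differ by $2(|\tilde V|+2)$, so this separates the words unless $|\tilde V|$ is even.

Cut the expanded word into consecutive pairs, starting at position $1$ or at position $2$ and ignoring leftover symbols. Replace a pair by $\infty$ if it contains $\sigma$, and otherwise by its sum of squares modulo $p$. This gives two sequences of length at most $\ell q$ in which no letter occurs more than $3\ell h$ times.

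If $|\tilde V|$ is even, one of the two cuttings has both displayed pairs among its parts. For that cutting, the sequences of $\mathbf x$ and $\mathbf y$ differ by exchanging $\infty$ with a residue. It remains to record the function of Lemma II.2 for both cuttings. ∎

### B. An improved construction

When $q$ is fixed and $n$ is large, almost every word contains long atypical substrings. We cannot discard these words. Instead, we cut each word into light blocks of varying lengths and locate the error to within a few blocks. A sequence of blocks *spells* the word obtained by concatenating them.

**Theorem III.4.** *There are integers $\ell=\lambda^{O(1)}$ and $m=O(n/q)$, a rule for cutting words into light blocks, a set $\mathcal R$ of at least $q^n/2$ words of length $n+1$ ending in $\sigma$, and a function $\Psi$ on $\mathcal R$ with at most $m\lambda^{O(1)}$ values, such that the following holds.*

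*If $\mathbf x,\mathbf y\in\mathcal R$ conflict in form (2) and have equal values of $\Phi$ and $\Psi$, then their block sequences are $\mathbf L\mathbf E\mathbf R$ and $\mathbf L\mathbf E'\mathbf R$. Here $\mathbf E$ and $\mathbf E'$ have the same number of blocks, at most $\ell$, while $\mathbf L$ spells a prefix of $U$ and $\mathbf R$ spells a suffix of $W$.*

The proof is given in the appendices. Regard $\chi_{2\ell}$ as a function on sequences of at most $2\ell$ blocks, by applying it to the word they spell. Let $\chi^*$ be the resulting function from Lemma II.1, evaluated on the block sequence of a word. For $\mathbf x\in\mathcal R$, define
$$f(\mathbf x)=\big(\Phi(\mathbf x),\ G(\mathbf x)\bmod4\ell q,\ \Psi(\mathbf x),\ \chi^*(\mathbf x)\big).$$
For a value $\mathbf r$ of $f$, put
$$\mathcal C(n;\mathbf r)=\{\mathbf u\in\Sigma_q^n:\ \mathbf u\sigma\in\mathcal R,\ f(\mathbf u\sigma)=\mathbf r\}.$$

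**Theorem III.5.** *Every $\mathcal C(n;\mathbf r)$ corrects one absorption. For some $\mathbf r$, its size is at least $q^{n-1}/(n\lambda^{O(1)})$.*

*Proof.* Suppose $\mathbf x,\mathbf y\in\mathcal R$ conflict and $f(\mathbf x)=f(\mathbf y)$. Part 2 of Lemma III.2 excludes form (1). In form (2), Theorem III.4 gives $|V|+3\le\ell q$. By part 1 of Lemma III.2 and (3),
$$|G(\mathbf x)-G(\mathbf y)|\le2(|V|+2)+2(q-1)<4\ell q,$$
so $G(\mathbf x)=G(\mathbf y)$.

Lemma II.1 now gives two $2\ell$-light substrings, containing $\mathbf E$ and $\mathbf E'$, with equal values of $\chi_{2\ell}$. They arise by removing a common prefix and a common suffix, and they conflict in form (2). They have equal values of $Q$, $N_\sigma$ and $\mathrm{Odd}$ by additivity. Since their lengths and their values of $\mathrm{Odd}$ agree, they also have equal values of $G$. This contradicts Theorem III.3.

Finally, $f$ has at most $24p\cdot4\ell q\cdot m\lambda^{O(1)}=qn\lambda^{O(1)}$ values. The size bound follows from $|\mathcal R|\ge q^n/2$. ∎

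This proves the first inequality of Theorem I.1.

**Remark III.6.** All colourings used here and in the appendices are finite tables that depend only on $q$. For fixed $q$, membership in the code can be tested with $O(n)$ arithmetic operations. Testing all $O(n)$ possible originals of a received word then decodes it with $O(n^2)$ operations.

## IV. Optimality of the codes

The second inequality of Theorem I.1 is the case $t=1$ of the next theorem. Its proof follows Levenshtein's method [8] of setting aside the words with small error balls.

**Theorem IV.1.** *For fixed $t\ge1$ and all $3\le q\le n$ with $n>t$, we have $A_q(n,t)=O_t(q^{n-t}/n^t)$.*

*Proof.* The trivial bound $q^{n-t}$ covers bounded $n$, so assume $n$ is large in terms of $t$.

Call the pair $(x_{2i-1},x_{2i})$ *good* if both entries are positive and their sum is at most $q-1$. Merging a good pair removes the value $x_1+\dots+x_{2i-1}$ from the set of partial sums of the word and leaves the other values unchanged. Different good pairs remove different values. Hence a word with $g$ good pairs yields at least $\binom gt$ distinct words by $t$ absorptions.

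In a uniformly random word, the $\lfloor n/2\rfloor$ pairs are good independently, each with probability $(q-1)(q-2)/(2q^2)\ge1/9$. By Hoeffding's inequality, at most $q^ne^{-\kappa n}$ words have fewer than $n/40$ good pairs, for an absolute constant $\kappa>0$. The error balls of codewords are disjoint, so
$$A_q(n,t)\le\frac{q^{n-t}}{\binom{\lceil n/40\rceil}{t}}+q^ne^{-\kappa n}.$$
Since $q\le n$, we have $q^te^{-\kappa n}=O_t(n^{-t})$, and the result follows. ∎

## V. Conclusion

We determined the largest size of a single-absorption correcting code up to a power of $\log q$, uniformly in $n\ge q$. Thus the constant term of the optimal redundancy tends to $1$ as $q$ grows. The following problems remain open:

- removing the factor $(\log_2q)^C$, to obtain $A_q(n,1)=\Theta(q^{n-1}/n)$ with absolute constants;
- finding an efficient encoder with the same constant term;
- closing the gap between the coefficients $t$ and $2t-1$ for $t\ge2$.

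## Appendix A. Cutting words into blocks

The procedure below is a form of locally consistent parsing, based on the deterministic coin tossing of Cole and Vishkin [9]; see also [10]. We include the proofs of the properties we need.

Let $\mathcal L$ be a finite set of at least three nonempty words over some alphabet, containing all single letters. In a sequence of members of $\mathcal L$, call the boundary between adjacent members $B,B'$ *active* if $B\ne B'$ and $BB'\in\mathcal L$.

**Lemma A.1.** *There is a rule that selects active boundaries, no two consecutive, such that every active boundary is selected or is next to a selected one. The decision at a boundary depends only on the nearest $\rho=O(\log\log|\mathcal L|)$ members on each side, or on all of them if there are fewer.*

*Proof.* For distinct nonnegative integers $u,v$, let $\tau(u,v)=2i+u_i$, where $i$ is the lowest bit in which they differ and $u_i$ is that bit of $u$. Then $\tau(u,v)\ne\tau(v,w)$ whenever both are defined.

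Number the members of $\mathcal L$, and label each active boundary by $\tau(B,B')$. Give all other boundaries, and the end of the sequence, one additional label. There are $O(\log|\mathcal L|)$ labels, and the label of an active boundary differs from the next label.

Apply $\tau$ again, to the label of each active boundary and the next label. This gives $O(\log\log|\mathcal L|)$ colours, with different colours on consecutive active boundaries. Go through the colours in increasing order, selecting a boundary unless a neighbour has already been selected. Each colour extends the range of dependence by at most one. ∎

A *round* joins the two members at every selected boundary. We always start from single letters. By induction, a member that is not a single letter contains two distinct letters.

A *$k$-alignment* of two sequences is a pair of decompositions
$$\mathbf L\,\mathbf C\,\mathbf M\,\mathbf D\,\mathbf R\quad\text{and}\quad\mathbf L\,\mathbf C'\,\mathbf M\,\mathbf D'\,\mathbf R\tag{4}$$
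in which each of $\mathbf C,\mathbf C',\mathbf D,\mathbf D'$ has at most $k$ members.

**Lemma A.2.** *One round turns a $k$-alignment into a $(k+2\rho+2)$-alignment. The new common parts are formed from a prefix of $\mathbf L$, a substring of $\mathbf M$ and a suffix of $\mathbf R$, the same ones in both sequences.*

*Proof.* Consider a boundary in a common part, at distance at least $\rho$ from the other parts. It is treated alike in both sequences. Of two consecutive boundaries, at least one survives. We can therefore trim at most $\rho+1$ members from each inner end of $\mathbf L,\mathbf M,\mathbf R$ so that what remains is joined identically in both sequences. A part too short for this is trimmed entirely. If nothing remains of $\mathbf M$, each middle section has at most $2k+4\rho+4$ members, and we split it in half. ∎

**Blocks.** Take the alphabet $\Sigma_q$, let $\mathcal L$ consist of the nonempty light words, and perform $2\lambda$ rounds. The resulting members are the *blocks* of the word. Let $T(\mathbf x)$ be their number. Since $|\mathcal L|\le q^{q+1}$, we have $\rho=O(\lambda)$.

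**Lemma A.3.** *For uniformly random $\mathbf u\in\Sigma_q^n$, the expectation of $T(\mathbf u\sigma)$ is $O(n/q)$.*

*Proof.* A random word of length at most $q$ fails to be light with probability at most
$$2q(2/3)^h+\frac1{h!}+\frac{2p}{h!}=O(1/q).$$
The three terms correspond to the last three conditions for lightness. For the last term, a violation gives $h$ indices of equal parity whose pairs have the same sum of squares. These pairs are disjoint, and each takes a prescribed value with probability at most $1/q$.

Cut $\mathbf u$ into $\lceil n/q\rceil$ pieces of length at most $q$. Cut each piece that is not light into single symbols. In each light piece, cut after every position at which a nonempty square $ZZ$ starts. A square starts at a given position with probability at most $\sum_{k\ge1}q^{-k}\le2/q$. Treat the final $\sigma$ as a separate segment. The expected number of segments is $O(n/q)$, and each segment is light and square-free.

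Suppose $b\ge2$ boundaries lie strictly inside a segment before some round. All but the first and last are active, so at least $(b-2)/3$ of the $b$ boundaries are selected. Thus $b-2$ falls to at most two thirds of its value. Since $(2/3)^{2\lambda}q<1$, at most two boundaries remain inside each segment at the end. Hence $T$ is at most three times the number of segments. ∎

Form (2) is a $2$-alignment with common parts $U,V,W$. By Lemma A.2, the block sequences of such a pair have a $k_1$-alignment, where $k_1=O(\lambda^2)$ depends only on $q$.

**Groups.** Put $K=4k_1$. Now regard blocks as letters, let $\mathcal L$ consist of all nonempty sequences of at most $2K$ light blocks, and perform $2K$ rounds. Call the resulting members *groups*. Again $\rho=O(\lambda)$, so the group sequences of a pair in form (2) have a $k_2$-alignment, with $k_1\le k_2=O(\lambda^3)$. A group is *big* if it has more than $K$ blocks, and *small* otherwise.

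**Lemma A.4.** *Adjacent small groups are equal. A big group spells a non-constant word, and a run overlaps it in at most $2Kh$ symbols.*

*Proof.* We claim that after $r$ rounds, the two members at an active boundary contain at least $r+2$ blocks together. This is clear for $r=0$. If a boundary is active after a round, one of its two members was formed in that round. Otherwise the boundary was already active, and neither it nor a neighbour was selected, contrary to Lemma A.1. The claim follows by induction. So no boundary is active after $2K$ rounds, and adjacent small groups must be equal.

A big group contains two distinct blocks. Either these are distinct single symbols, or one of them already contains two distinct symbols. The last assertion holds because a run overlaps each light block in fewer than $h$ symbols. ∎

## Appendix B. Proof of Theorem III.4

By Lemma A.3 and Markov's inequality, there is an integer $m=O(n/q)$ such that
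$$\mathcal R=\{\mathbf u\sigma:\ \mathbf u\in\Sigma_q^n,\ T(\mathbf u\sigma)\le m\}$$
has at least $q^n/2$ elements.

We introduce the entries of $\Psi$ in three steps. Throughout, $\mathbf x,\mathbf y\in\mathcal R$ conflict in form (2) and agree in $\Phi$ and in every entry introduced. Let (4) be the $k_2$-alignment of their group sequences. Put $J=8Kk_2^2$. Our aim is to show that
$$\mathbf M\text{ has at most }(J+1)(k_2+1)\text{ groups}.\tag{5}$$

**Step 1: a weighted sum.** Weighted sums over segments are also used to locate errors in [1] and [6]. Our weights record only the parity of each block length, which keeps the range proportional to $m$.

Give a block weight $1$ if its length is odd and weight $2$ if it is even. Let $\mathrm{wt}$ denote total weight, and let $Y$ count big groups. For a word $\mathbf x$ with groups $g_1,g_2,\dots$, put
$$F(\mathbf x)=\sum_{i<j}Y(g_i)\,\mathrm{wt}(g_j).$$
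Include in $\Psi$ the values of $T$, $\mathrm{wt}$ and $Y$ modulo $4k_2+1$, and the value of $F$ modulo $(2k_2+1)m+J+1$.

The two alignments show that each of $T,\mathrm{wt},Y$ differs between $\mathbf x$ and $\mathbf y$ by at most $4k_2$. All three are therefore equal.

If $\mathbf M$ is empty, then (5) holds, so assume it is not. Put
$$\alpha=\mathrm{wt}(\mathbf C)-\mathrm{wt}(\mathbf C'),\qquad\beta=Y(\mathbf C)-Y(\mathbf C').$$
The part $\mathbf M$ starts one symbol later in $\mathbf x$ than in $\mathbf y$, so $\alpha$ is odd. The parts $\mathbf C,\mathbf C'$ extend their counterparts in the block alignment by identical blocks, so $|\alpha|\le2k_1=K/2$. The corresponding differences for $\mathbf D,\mathbf D'$ are $-\alpha$ and $-\beta$.

All terms of $F$ that involve $\mathbf L$ or $\mathbf R$ cancel in total. Hence
$$F(\mathbf x)-F(\mathbf y)=\beta\,\mathrm{wt}(\mathbf M)-\alpha\,Y(\mathbf M)+\theta,$$
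where $\theta$ comes from pairs of groups within $\mathbf C\mathbf D$ or within $\mathbf C'\mathbf D'$. Every group has weight at most $4K$, so $|\theta|\le J$.

Big groups have weight greater than $K$, so $|\alpha|Y(\mathbf M)\le\mathrm{wt}(\mathbf M)/2$. Also $|\beta|\le k_2$ and $\mathrm{wt}(\mathbf M)\le2m$. Thus the difference is smaller than the modulus in absolute value, and it vanishes.

If $\beta\ne0$, we get $\mathrm{wt}(\mathbf M)\le2J$, which implies (5). From now on, assume $\beta=0$. Since $\alpha\ne0$, we get $Y(\mathbf M)\le J$. To prove (5), it remains to show that $\mathbf M$ has no more than $k_2$ consecutive small groups.

**Step 2: stretches inside $\mathbf M$.** For $0\le j\le Y(\mathbf x)$, let *stretch $j$* consist of the small groups preceded by exactly $j$ big groups. All its groups are equal by Lemma A.4. Call it *long* if it has more than $k_2$ groups. Since $\beta=0$, the four numbers
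$$j_1=Y(\mathbf L),\quad j_2=Y(\mathbf{LC}),\quad j_3=Y(\mathbf{LCM}),\quad j_4=Y(\mathbf{LCMD})$$
are the same for both words. They lie in an interval of at most $\ell_0=2k_2+J+1$ indices. The other stretches behave as follows.

- If $j<j_1$ or $j>j_4$, stretch $j$ and its bordering big groups are identical in both words and occupy the same positions.
- If $j_1<j<j_2$ or $j_3<j<j_4$, it is long in neither word.
- If $j_2<j<j_3$, it is identical in both words and starts one symbol later in $\mathbf x$.

Let $\mu_j=(-1)^s$ if stretch $j$ is long and starts at position $s$, and let $\mu_j=0$ otherwise. Then $\mu(\mathbf y)$ arises from $\mu(\mathbf x)$ by negating an interval and changing at most four entries, all within $[j_1,j_4]$.

On distinct sequences of length at most $2\ell_0$, this relation defines a graph of degree $\ell_0^{O(1)}$. Apply Lemma II.1 to a proper colouring, and include the resulting function of $\mu$ in $\Psi$. Then $\mu(\mathbf x)=\mu(\mathbf y)$. Hence no stretch with $j_2<j<j_3$ is long.

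**Step 3: the four remaining stretches.** For every $P\ge2$, fix a colouring of $\mathbb Z_P$ with at most three colours in which consecutive residues differ. Put $K'=k_2+2Kh+2$. Let $\nu_j$ be blank if stretch $j$ is not long. Otherwise, suppose the stretch starts at position $s$ and its repeated group spells $P$ symbols.

- If $P\ge2$, let $\nu_j$ be the colour of $s\bmod P$.
- If $P=1$, let $\nu_j$ be the pair of end points, modulo $K'$, of the run containing the stretch.

By Lemma A.4, such a run cannot cover a bordering big group. Step 2 therefore shows that $\nu(\mathbf x)$ and $\nu(\mathbf y)$ can differ only at $j_1,j_2,j_3,j_4$.

Changing at most four entries defines a graph of degree $\lambda^{O(1)}$ on sequences of length at most $2\ell_0$. Apply Lemma II.1 to a proper colouring, and include the resulting function of $\nu$ in $\Psi$. Then $\nu(\mathbf x)=\nu(\mathbf y)$.

Suppose $\mathbf M$ contains more than $k_2$ consecutive small groups. They belong to a long stretch with the same index $j$ and the same repeated group in both words. If $P\ge2$, its two starting positions differ by $1$ modulo $P$, which contradicts equality of $\nu_j$.

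So $P=1$. The two starting positions of the stretch differ by $1$ if $j>j_2$, by at most $k_2+1$ if $j=j_2>j_1$, and by $0$ if $j=j_2=j_1$. By Lemma A.4, the run containing the stretch starts at most $2Kh$ symbols earlier. The starts of the two runs therefore differ by less than $K'$. By symmetry, so do their ends.

Equality of $\nu_j$ now makes the two runs occupy the same interval. They contain a common symbol of $V$, which contradicts part 3 of Lemma III.2. This proves (5).

Finally, let $\mathbf E$ and $\mathbf E'$ be the sequences of blocks in $\mathbf C\mathbf M\mathbf D$ and $\mathbf C'\mathbf M\mathbf D'$. They have equal length because $T(\mathbf x)=T(\mathbf y)$. By (5), this length is at most
$$\ell=2K\big((J+1)(k_2+1)+2k_2\big)=\lambda^{O(1)}.$$
By Lemma A.2, $\mathbf L$ spells a prefix of $U$ and $\mathbf R$ spells a suffix of $W$. The entry $F$ of $\Psi$ has $m\lambda^{O(1)}$ values, and each of the other five entries has $\lambda^{O(1)}$ values. ∎
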